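\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cr}{{\rm cr}}

\begin{document}

\noindent{\Large\bfseries Crossings of dense graphs on surfaces via Euler's formula}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A theorem of Hubard, de Mesmay and Parlier states that a dense graph with $m$ edges has $\Omega\big(\frac{m^2}{g}\log^2 g\big)$ crossings in every drawing on a surface of genus $g$. Their argument uses circle packings and hyperbolic geometry. We give a short combinatorial proof from Euler's formula. It also gives a stronger statement: a graph with $n$ vertices has $\Omega\big(\frac{m^2}{g}\log^2\delta\big)$ crossings as soon as $\delta=mg/(n+g)^2$ exceeds an absolute constant. For $n\geq g$, this is best possible up to a constant factor.

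\section{Introduction}

The crossing lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} and Leighton~\cite{Leighton} says that a graph with $n$ vertices and $m\geq 4n$ edges has $\Omega(m^3/n^2)$ crossings in any planar drawing. Its best-known proof, due to Chazelle, Sharir and Welzl (see~\cite{Book}), derives a linear inequality from Euler's formula and applies it to a random induced subgraph.

Handles let edges avoid one another, and it is natural to ask how many crossings they save. Write $\Cr_g(G)$ for the least number of crossings in a drawing of $G$ on the closed orientable surface of genus $g$. Shahrokhi, Sz\'ekely, S\'ykora and Vrt'o~\cite{SSSV} placed $\Cr_g(G)$ between $\Omega(m^2/g)$ and $O(m^2\log^2 g/g)$ for dense graphs. The lower estimate was conjectured to be the right one for complete graphs, until Hubard, de Mesmay and Parlier~\cite{HMP} showed that the upper one is. The purpose of this paper is to prove their result in the same way as the planar crossing lemma.

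\subsection{Lower bounds: a proof without hyperbolic geometry}

Here is the main theorem of~\cite{HMP}.

\begin{theorem}[{\cite[Theorem 1.1]{HMP}}]\label{main}
For every $\varepsilon>0$ there is $B(\varepsilon)>0$ with the following property. If $g\geq2$ and $G$ has $n$ vertices and $m\geq 10^6\max\big(n^{3/2},\,ng,\,n^2/g^{1/2-\varepsilon}\big)$ edges, then
\[\Cr_g(G)\geq B(\varepsilon)\,m^2\,\frac{\log^2 g}{g}.\]
\end{theorem}

We obtain it, with $B(\varepsilon)=10^{-6}$ for every $\varepsilon$, as a special case of the following bound.

\begin{theorem}\label{general}
Let $g\geq1$, let $G$ have $n$ vertices and $m$ edges, and put $\delta=\frac{mg}{(n+g)^2}$. If $\delta\geq600$, then
\[\Cr_g(G)\geq \frac{m^2}{60000\,g}\,\Big\lfloor\log_2\frac{\delta}{300}\Big\rfloor^2.\]
\end{theorem}

The argument in~\cite{HMP} combines the Koebe--Andreev--Thurston theorem, a Gauss--Bonnet estimate for the genus of metric balls, and the earlier $\Omega(m^2/g)$ bound. It splits into two cases, and treats large circles separately. The proof below needs none of these ingredients.

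In outline, it goes as follows. Over a drawing with $X$ crossings we lay a triangulation with $O(n+g)$ triangles, whose sides the edges cross $O\big(\sqrt{X(n+g)}\big)$ times in total. A curve that enters a triangle has two ways forward, so only $O(2^\ell(n+g))$ pairs of vertices can be joined across fewer than $\ell$ sides. A typical edge must therefore cross about $\log\frac{m}{n+g}$ sides. Comparing the two counts and squaring produces the squared logarithm, and random sampling reduces $n$ to about $g$.

The plan of bounding the total length of the edges from above by a square root, and from below by a growth estimate, comes from~\cite{HMP} and from Hubard and Parlier~\cite{HP}. The latter paper is the closest earlier work. Using circle packings and a count of closed geodesics, it proves an inequality for non-homotopic multigraphs with the same shape as our Proposition~\ref{linear}, up to an error term of order $m^2$. Our contribution is an elementary replacement for the hyperbolic metric, and the observation that sampling then finishes the proof.

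The individual steps also have precedents. Lemma~\ref{net} adapts Welzl's packing argument for line arrangements~\cite{Welzl}. Cutting a surface with the help of a shortest-path forest, as in Lemma~\ref{weights}, follows Erickson and Whittlesey~\cite{EW} and Colin de Verdi\`ere~\cite{CdV}. Gir\~ao, Illingworth, Scott and Wood~\cite{GISW} count edges by their itineraries through an auxiliary graph that offers boundedly many choices at each step. Suk and Zhou~\cite{SZ} obtain related decompositions for curves in the plane from separator theorems. No result of these papers is used in the proof.

\begin{remark}
In the arXiv version of~\cite{HMP}, Case~1 of the proof applies the $\Omega(m^2/g)$ bound to a subgraph with $m'\geq m^2/(32n^2)$ edges, but states the outcome with $m$ in place of $m'$. This costs only a constant factor when $m=\Theta(n^2)$, but we do not see how to justify it in general. The proof given here covers the whole range of Theorem~\ref{main}.
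\end{remark}

\subsection{Upper bounds: when the full logarithm appears}

Remark~1.2 of~\cite{HMP} asks how many edges are needed to force the factor $\log^2 g$, and points to disjoint unions of cliques. These graphs show that, for $n\geq g$, Theorem~\ref{general} is sharp at every order of magnitude of $\delta$ between a constant and $g$.

\begin{proposition}\label{sharp}
Let $1\leq q\leq g/2$, and let $G$ be the disjoint union of $q$ copies of $K_s$, where $n=qs\geq g$. Then $\delta=\Theta(g/q)$ and $\Cr_g(G)=O\big(\frac{m^2}{g}\log^2\frac gq\big)$.
\end{proposition}

This locates the threshold when $n\geq g$. If $m\geq2400\,n^2/g^{1-\varepsilon}$, then $\delta\geq600g^\varepsilon$, and Theorem~\ref{general} gives $\Omega(\varepsilon^2m^2\log^2 g/g)$ crossings. On the other hand, $q=g^{1-o(1)}$ cliques have $n^2/g^{1-o(1)}$ edges and can be drawn with $o(m^2\log^2 g/g)$ crossings. The second theorem of~\cite{HMP}, on geodesic drawings in arithmetic surfaces, is a separate result that we do not revisit.

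\section{Preliminaries}

Throughout, $\Sigma$ is the closed orientable surface of genus $g\geq1$, and $G$ is a finite simple graph. In a drawing, vertices are distinct points, edges are arcs whose interiors avoid the vertices, and crossings are transverse double points.

A drawing is \emph{good} if no edge crosses itself, adjacent edges do not cross, and any two edges cross at most once. As in the plane, a drawing with the fewest crossings is good. Indeed, a loop in an edge can be cut out, and if two edges have two common points, we can exchange their subarcs between these points and pull them apart. Both moves reduce the number of crossings. The \emph{planarization} of a good drawing is the embedded graph obtained by turning each crossing into a vertex.

Embedded graphs may have loops and parallel edges. An embedding is \emph{cellular} if its faces are open disks. The \emph{length} of a face is the length of its boundary walk, and a \emph{triangulation} is a cellular embedding with all faces of length three. We use three basic facts (see~\cite{MT} for background).

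\begin{itemize}
\item A nonempty embedded graph can be made cellular, with faces of length at most three, by adding edges only: cut each face into a disk along arcs between its corners, then add diagonals.
\item Contracting a forest in a cellular embedding gives a cellular embedding in the same surface. It has the same faces, and their lengths do not increase.
\item By Euler's formula, a triangulation with $k$ vertices has $N=2(k+2g-2)$ triangles and $3N/2$ edges.
\end{itemize}

The \emph{distance} between two triangles is their distance in the dual graph. That graph is cubic, so fewer than $3\cdot2^j$ triangles lie within distance $j$ of a given one.

\section{The lower bound}

We first choose the vertices of the triangulation. Few are needed, because balls in a good drawing grow quadratically until they reach a vertex of $G$.

\begin{lemma}\label{net}
Let $H$ be the planarization of a good drawing of $G$ with $n$ vertices and $X$ crossings, and let $t\geq1$ be an integer. There is a set $P$ with $V(G)\subseteq P\subseteq V(H)$ and $|P|\leq n+X/t^2$ such that every vertex of $H$ is within distance $2t$ of $P$ in $H$.
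\end{lemma}

\begin{proof}
Start with $P=V(G)$, and as long as some crossing is at distance more than $2t$ from $P$, add one such crossing to $P$. The balls of radius $t$ around the added crossings are pairwise disjoint and contain no vertex of $G$. It suffices to show that each of them contains at least $t^2$ crossings.

Orient the edges of $G$. Let $x$ be an added crossing and $e$ an edge of $G$ through $x$. Given integers $i,j$ with $|i|+|j|\leq t$, walk $i$ steps from $x$ along $e$, reaching a crossing with an edge $e_i$, and then $j$ steps along $e_i$. Negative steps go backwards. The walk stays in the ball, so it never meets the end of an edge. There are more than $2t^2$ pairs $(i,j)$. As the drawing is good, the edges $e_i$ are distinct, and for fixed $i$ different values of $j$ lead to different crossings. A crossing lies on only two edges, so it is reached by at most two pairs.
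\end{proof}

The next lemma takes the place of the circle packing. Its weights play the role of the radii, and the factor $2^\ell$ that of the area of a hyperbolic disk.

\begin{lemma}\label{weights}
Let $H$ be a graph embedded in $\Sigma$, and let $P$ be a nonempty set of vertices such that every vertex is within distance $r$ of $P$. Put $N=2(|P|+2g-2)$. The vertices of $H$ can be given nonnegative integer weights such that:
\begin{enumerate}
\item[\rm(i)] the total weight is at most $3N(r+1)$;
\item[\rm(ii)] for every integer $\ell\geq1$, at most $7\cdot2^\ell N$ unordered pairs of points of $P$ are joined by a path of $H$ whose inner vertices have total weight less than $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex outside $P$ a parent, namely a neighbor closer to $P$. This defines a spanning forest $F$ of $H$ whose trees are rooted at the points of $P$ and have depth at most $r$.

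Add edges to $H$ to make it cellular with faces of length at most three, and then contract each tree of $F$ to its root. While some face has length one or two, delete an edge of its boundary. The face on the other side of this edge is a different one, since otherwise $\Sigma$ would be a bigon with its sides glued, that is, a sphere. So the two faces merge into a disk of length at most $2+3-2=3$. We end with a triangulation with vertex set $P$, which has $N$ triangles and a set $Z$ of $3N/2$ edges.

Now undo the contraction, so that the triangles become the faces of $F\cup Z$. Say that a triangle \emph{touches} the points of its closure. Since it had three corners, a triangle touches at most three trees of $F$, and hence at most three points of $P$.

For a vertex $x$, let $F_x$ be the subtree formed by $x$ and its descendants. Define the weight $w(x)$ as the number of ends of edges of $Z$ that lie in $F_x$. Each of the $3N$ ends is counted only by its own vertex and by the ancestors of that vertex, so at most $r+1$ times. This proves~(i).

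We claim that \emph{any two triangles touching $x$ are at distance at most $w(x)$.} The boundary of a thin neighborhood of $F_x$ is a circle that visits every triangle touching $x$. It crosses $Z$ exactly $w(x)$ times. It meets $F$ in at most one point, on the edge from $x$ to its parent. Removing that point leaves the circle connected, and what remains passes from one triangle to another only across $Z$. The claim follows.

Let $x_0x_1\dots x_k$ be a path as in~(ii). For each $i$, pick a triangle $\Delta_i$ whose closure contains the edge $x_{i-1}x_i$. Both $\Delta_i$ and $\Delta_{i+1}$ touch $x_i$, so the distance from $\Delta_1$ to $\Delta_k$ is at most $w(x_1)+\dots+w(x_{k-1})\leq\ell-1$. There are $N$ choices for $\Delta_1$, then fewer than $3\cdot2^{\ell-1}$ for $\Delta_k$, and then at most three for each of $x_0$ and $x_k$. This gives at most $27\cdot2^{\ell-1}N$ ordered pairs, and so at most $7\cdot2^\ell N$ unordered ones.
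\end{proof}

Together, the two lemmas give an inequality that is linear in the numbers of vertices, edges and crossings.

\begin{proposition}\label{linear}
If a graph $G$ with $n$ vertices and $m$ edges has a good drawing on $\Sigma$ with $X$ crossings, then for every integer $\ell\geq1$,
\[m\leq 50\cdot2^\ell(n+2g)+\frac{50X}{\ell^2\,2^\ell}.\]
\end{proposition}

\begin{proof}
We may assume $n\geq1$. Apply Lemma~\ref{net} with $t=\ell2^\ell$, and then Lemma~\ref{weights} with $r=2t$, so that $N\leq2(n+2g+X/t^2)$. Let the weight of an edge of $G$ be the total weight of the crossings on it.

Distinct edges of $G$ join distinct pairs of points of $P$. By~(ii), at most $7\cdot2^\ell N$ edges have weight less than $\ell$. Each crossing lies on two edges, so by~(i) the weights of the edges sum to at most $6N(2t+1)\leq18Nt$. Thus at most $18Nt/\ell=18\cdot2^\ell N$ edges have weight $\ell$ or more. Altogether,
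\[m\leq25\cdot2^\ell N\leq50\cdot2^\ell\Big(n+2g+\frac{X}{\ell^2\,4^\ell}\Big).\qedhere\]
\end{proof}

It remains to apply this inequality to a random subgraph.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\ell=\lfloor\log_2(\delta/300)\rfloor\geq1$, so that $300\cdot2^\ell\leq\delta<600\cdot2^\ell$. Let $p=g/(n+g)$, so that $pn\leq g$ and $p^2m=\delta g$.

Take a good drawing of $G$ with $X=\Cr_g(G)$ crossings, and keep each vertex independently with probability $p$. The induced drawing is good. An edge survives with probability $p^2$, and a crossing with probability $p^4$, since it involves four distinct vertices. Taking expectations in Proposition~\ref{linear} gives
\[p^2m\leq150\cdot2^\ell g+\frac{50\,p^4X}{\ell^2\,2^\ell}.\]
The first term on the right is at most $\delta g/2=p^2m/2$. Therefore
\[X\geq\frac{\ell^2\,2^\ell\,m}{100\,p^2}=\frac{2^\ell}{100\,\delta}\cdot\frac{\ell^2m^2}{g}\geq\frac{\ell^2m^2}{60000\,g}.\qedhere\]
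\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $n\geq1$. From $10^6ng\leq m\leq n^2$ we get $g\leq n$. Hence
\[\delta\geq\frac{mg}{4n^2}\geq\frac{10^6}{4}\,g^{1/2+\varepsilon}\geq600\sqrt g,\]
and so $\lfloor\log_2(\delta/300)\rfloor\geq\log_2(\delta/600)\geq\frac12\log g$. Theorem~\ref{general} now gives
\[\Cr_g(G)\geq\frac{1}{240000}\,m^2\,\frac{\log^2g}{g}.\qedhere\]
\end{proof}

\section{The upper bound}

This section plays no part in the proofs above. It uses the drawings of~\cite{SSSV}, which show that $\Cr_h(K_s)=O(s^4\log^2h/h)$ for $2\leq h\leq s$, with an absolute implied constant.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $h=\lfloor g/q\rfloor$, so that $2\leq h\leq s$ and $qh=\Theta(g)$. Since $m=\Theta(qs^2)$ and $n+g=\Theta(qs)$, we have $\delta=\Theta(g/q)$. Draw each clique on its own surface of genus $h$. Form the connected sum of these surfaces away from the drawings, and add $g-qh$ further handles. The number of crossings is
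\[O\Big(\frac{qs^4\log^2h}{h}\Big)=O\Big(\frac{m^2}{g}\log^2\frac gq\Big).\qedhere\]
\end{proof}

\end{document}
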